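\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\frM}{\mathfrak{M}}
\newcommand{\adm}{\mathbb{A}}
\newcommand{\fo}{\textsf{FO}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\fotc}{\textsf{FO(TC$^1$)}}
\newcommand{\fodtc}{\textsf{FO(DTC$^1$)}}
\newcommand{\foatc}{\textsf{FO(ATC$^1$)}}
\newcommand{\folfp}{\textsf{FO(LFP$^1$)}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\rel}[2]{#1\langle #2\rangle}

\begin{document}

\title[All relativizing fragments of MSO on finite trees]{Complete Axiomatizations of All Relativizing Fragments of Monadic Second-Order Logic on Finite Trees}
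\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study proof systems for fragments of monadic second-order logic (\mso) on finite node-labeled sibling-ordered trees. Gheerbrant and ten Cate showed for three logics that the natural rules of the logic, ten tree axioms and an induction scheme are complete. We prove this for every fragment closed under relativization, including monadic deterministic and alternating transitive closure logic, which they left open. The reason is that induction on the goal suffices: every valid formula follows, in pure two-sorted logic, from thirteen fixed axioms and two induction axioms of linear size, obtained by relativizing the formula itself. We also show that closure under relativization cannot be dropped, and that the complexity of the induction is optimal: $\Sigma_n$-induction proves all valid $\Pi_{n+1}$-sentences but, with two labels, not all valid $\Sigma_{n+1}$-sentences.
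\end{abstract}

\maketitle

\section{Introduction}

In this paper, we axiomatize on finite trees every fragment of \mso\ that is closed under relativization. Our starting point is a theorem of Gheerbrant and ten Cate \cite{GtC}. Let $\Lambda$ be \mso, monadic transitive closure logic \fotc, or monadic least fixed-point logic \folfp. They prove that the $\Lambda$-theory of finite node-labeled sibling-ordered trees is axiomatized by the natural rules of $\Lambda$, ten first-order tree axioms, and induction for $\Lambda$-formulas. They ask about other fragments, and name monadic deterministic and alternating transitive closure logic, \fodtc\ and \foatc. We strengthen their theorem as follows.

\begin{enumerate}
\item \emph{All relativizing fragments.} Completeness holds for every fragment closed under relativization, even when set quantifiers may be instantiated by first-order formulas only (Theorem~\ref{thm:fragments}). This covers the five logics above, chain logic, and their restrictions to any fixed nesting depth.
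\item \emph{Induction on the goal.} Every \mso-formula $\varphi$ valid on finite trees follows from a fixed finite set of axioms and \emph{two} induction axioms (Theorem~\ref{thm:goal}). The two induction formulas are relativizations of $\varphi$, and their size is linear in that of $\varphi$. No comprehension scheme is used.
\item \emph{Sharpness.} The first statement is false for fragments in general (Theorem~\ref{thm:norel}). The second implies that $\Sigma_n$-induction proves all valid $\Pi_{n+1}$-sentences (Corollary~\ref{cor:sigma}). With two labels, even induction for Boolean combinations of $\Sigma_n$-formulas misses a valid $\Sigma_{n+1}$-sentence (Theorem~\ref{thm:sharp}).
\end{enumerate}

Fragments of \mso\ on trees serve as query languages for XML and as description languages for syntax, and the choice of fragment varies with the application; see \cite{Lib,TK}. It is therefore useful to have a completeness theorem whose hypothesis can be checked by inspecting the syntax. The second result also has a proof-theoretic interest. Finding a suitable induction formula is the central difficulty of inductive theorem proving \cite{HW}. On finite trees, one can be read off from the goal.

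The study of these axiomatizations goes back to Doets \cite{Doets}, who treated first-order theories of labeled orders and trees. First-order logic (\fo) on sibling-ordered trees was axiomatized in \cite{BRV,tCM}. For finite words, see van Gool and Steinberg \cite{vGS} in the case of \fo\ and Linkhorn \cite{Link} in the case of \mso. Related results concern the $\mu$-calculus on finite trees \cite{tCF}, and \mso\ on infinite words \cite{Riba} and infinite trees \cite{DR}.

The argument of \cite{GtC}, following Doets, applies induction to the property that the forest at a node is equivalent, up to a given quantifier depth, to a finite forest. For this, the fragment has to define its own types, and these types have to compose. A separate game and a separate composition theorem are therefore needed for each logic. From \cite{GtC} we borrow Henkin semantics, the fusion of structures, and the decomposition of a forest into a node and two smaller forests. The new point is that we use types only in the metatheory, so they need not be definable. We consider the nodes at which a counterexample to $\varphi$ cannot be shrunk to a finite set. Beyond a suitably extremal such node, these nodes form a finite union of sets defined by relativizations of $\neg\varphi$.

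The paper proceeds as follows. Section~\ref{sec:prelim} defines trees and fragments, and Section~\ref{sec:ax} the proof systems. Section~\ref{sec:henkin} proves completeness for Henkin semantics. Section~\ref{sec:ops} treats restrictions and fusions of frames. Section~\ref{sec:main} contains the main argument and its consequences. Section~\ref{sec:lo} shows, using linear orders, that the results are sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Trees and Frames}

Fix a vocabulary $\sigma=\{<,\prec,P_1,\dots,P_m\}$, where the $P_i$ are unary predicates called \emph{labels}. We read $x<y$ as ``$x$ is an ancestor of $y$'' and $x\prec y$ as ``$x$ is a left sibling of $y$''. The reflexive versions are $\le$ and $\preceq$. We write $x<_{ch}y$ for $x<y\wedge\neg\exists z(x<z\wedge z<y)$, and then call $x$ a \emph{parent} of $y$ and $y$ a \emph{child} of $x$. The formula $x\prec_{ns}y$ is defined from $\prec$ in the same way.

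\begin{defi}[Finite tree]
A finite $\sigma$-structure is a \emph{finite tree} if $<$ is a strict partial order with a least element, the ancestors of each node are linearly ordered, and $\prec$ is the union, over all nodes, of a strict linear order on the children of that node.
\end{defi}

Formulas of \mso\ are built from the atoms of $\sigma$, $x=y$ and $Xx$ by Boolean connectives, $\forall x$ and $\forall X$. Existential quantifiers are abbreviations, and we identify formulas that differ only in the names of bound variables. A formula is \emph{first-order} if it has no set quantifiers; it may have free set variables.

\begin{defi}[Frames]
A \emph{frame} $\frM$ is a structure with domain $M$ together with a non-empty family $\adm$ of subsets of $M$, called \emph{admissible}. Set variables range over $\adm$. The frame is \emph{standard} if all subsets are admissible. It is \emph{predicative} if every set defined by a first-order formula, with elements and admissible sets as parameters, is admissible.
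\end{defi}

Finite trees are always regarded as standard frames. A formula is \emph{valid} on a class of frames if it is true in each of them under every assignment.

\subsection{Fragments of MSO}

Let $\chi(y)$ be a first-order formula, possibly with further free variables. We write $\theta[X/\chi]$ for the result of replacing each atom $Xu$ with $X$ free in $\theta$ by $\chi(u)$, avoiding capture. If $\chi$ defines an admissible set $U$ under the assignment $g$, then
\begin{equation}\label{eq:subst}
\frM,g\models\theta[X/\chi]\quad\text{iff}\quad\frM,g[U/X]\models\theta .
\end{equation}

\begin{defi}[Relativization]
Let $X$ not occur in $\varphi$. The formula $\varphi^X$ is obtained by replacing every first-order quantification $\forall y\,\psi$ by $\forall y(Xy\to\psi)$. Set quantifiers are left unchanged. If $z_1,\dots,z_k$ are the free first-order variables of $\varphi$, we put
\[
\rel{\varphi}{X}\;:=\;(Xz_1\wedge\dots\wedge Xz_k)\to\varphi^X .
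\]
\end{defi}

\begin{defi}[Fragments]
A \emph{fragment} is a set $\Lambda$ of \mso-formulas that contains the atoms and is closed under Boolean connectives, first-order quantification, subformulas, substitution of variables for free variables, and substitution of first-order formulas for free set variables. It is \emph{relativizing} if, for every $\varphi\in\Lambda$, the formula $\rel{\varphi}{X}$ is equivalent on predicative frames to a $\Lambda$-formula.
\end{defi}

This $\Lambda$-formula may be assumed to have no additional free variables, since those can be quantified or substituted away.

\subsection{Examples}

We regard the usual operators as abbreviations:
\begin{align*}
[TC_{xy}\alpha](u,v)&:=\forall Z\bigl(Zu\wedge\forall x\forall y(Zx\wedge\alpha\to Zy)\to Zv\bigr),\\
[DTC_{xy}\alpha](u,v)&:=[TC_{xy}\,\alpha(x,y)\wedge\forall w(\alpha(x,w)\to w=y)](u,v),\\
[ATC_{xy}\alpha,\beta](u,v)&:=\forall Z\Bigl(Zv\wedge\forall x\bigl(\exists y(\alpha\wedge Zy)\wedge(\beta\to\forall y(\alpha\to Zy))\to Zx\bigr)\to Zu\Bigr),\\
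[LFP_{Zx}\alpha]u&:=\forall Z\bigl(\forall x(\alpha\to Zx)\to Zu\bigr).
\end{align*}
In the first three lines $Z$ is not free in $\alpha$ or $\beta$, and in the last $\alpha$ is positive in $Z$. In the third line, $\beta(x)$ marks the universal vertices of the alternating graph defined by $\alpha(x,y)$, as in \cite{Imm}. Closing \fo\ under one of these constructions gives \fotc, \fodtc, \foatc\ and \folfp, respectively. For $TC$ and $LFP$, the resulting semantics on frames is that of \cite{GtC}. \emph{Chain logic} is obtained by closing \fo\ under $\forall Z(\mathrm{chain}(Z)\to\alpha)$, where $\mathrm{chain}(Z)$ says that $Z$ is linearly ordered by $<$.

\begin{prop}\label{prop:examples}
\fo, \mso, \fotc, \fodtc, \foatc, \folfp\ and chain logic are relativizing fragments. So are their restrictions to a fixed maximal nesting depth of set quantifiers.
\end{prop}

\begin{proof}
The closure conditions for a fragment are clear from the syntax. By induction we assign to each $\varphi$ a formula $\varphi'$ of the same logic that is equivalent to $\varphi^X$ whenever the free first-order variables take values in $X$. Atoms, connectives, first-order quantifiers and unrestricted set quantifiers are treated as in the definition of $\varphi^X$. Under $TC$, $DTC$ and $ATC$, replace $\alpha$ by $Xx\wedge Xy\wedge\alpha'$ and $\beta$ by $\beta'$. Under $LFP$, replace $\alpha$ by $Xx\wedge\alpha'$. In each case the equivalence follows by unfolding the abbreviation.

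For chain logic take $\forall Z(\mathrm{chain}(Z)\to\alpha')$. This is correct because $\mathrm{chain}(Z)^X$ says that $Z\cap X$ is a chain, the set $Z\cap X$ is admissible, and $\alpha^X$ does not distinguish $Z$ from $Z\cap X$. None of the clauses changes the nesting depth, or the polarity of a set variable other than $X$.
\end{proof}

More generally, any set of formulas, such as the instances of an \mso-definable generalized quantifier, generates a relativizing fragment: close it under the operations defining a fragment and under $\varphi\mapsto\varphi^X$.

\section{The Axiomatizations}\label{sec:ax}

\begin{figure}[ht]
\hrule\smallskip
\begin{tabular}{@{}ll@{}}
Inst. & $\vdash\forall X\theta\to\theta[X/\chi]$, for $\chi$ first-order\\[1mm]
Gen. & if $\vdash\xi\to\theta[X/Y]$, and the set variable $Y$ is free in neither $\xi$ nor $\forall X\theta$,\\
 & then $\vdash\xi\to\forall X\theta$
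\end{tabular}
\smallskip\hrule
\caption{Axiom and rule for set quantifiers, where $\xi,\forall X\theta\in\Lambda$}\label{fig:sets}
\end{figure}

\begin{figure}[ht]
\hrule\smallskip
\begin{tabular}{@{}ll@{}}
T1. & $\forall x\forall y\forall z(x<y\wedge y<z\to x<z)$\\
T2. & $\forall x\,\neg(x<x)$\\
T3. & $\forall x\forall y(x<y\to\exists z(x<_{ch}z\wedge z\le y))$\\
T4. & $\exists x\forall y(x\le y)$\\
T5. & $\forall x\forall y\forall z(x<z\wedge y<z\to x\le y\vee y\le x)$\\
T6. & $\forall x\forall y\forall z(x\prec y\wedge y\prec z\to x\prec z)$\\
T7. & $\forall x\,\neg(x\prec x)$\\
T8. & $\forall x\forall y(x\prec y\to\exists z(x\prec_{ns}z\wedge z\preceq y))$\\
T9. & $\forall x\exists y(y\preceq x\wedge\neg\exists z(z\prec y))$\\
T10. & $\forall x\forall y\bigl((x\prec y\vee y\prec x)\leftrightarrow(x\neq y\wedge\exists z(z<_{ch}x\wedge z<_{ch}y))\bigr)$\\[1mm]
$\Ind(\theta)$. & $\forall x\bigl(\forall y((x<y\vee x\prec y)\to\theta(y))\to\theta(x)\bigr)\to\forall x\,\theta(x)$
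\end{tabular}
\smallskip\hrule
\caption{The tree axioms and the induction scheme of \cite{GtC}}\label{fig:tree}
\end{figure}

Let $\Lambda$ be a fragment. Proofs in the system $\vdash_\Lambda$ consist of $\Lambda$-formulas only. The system has the axioms and rules of a Hilbert calculus for first-order logic with equality, say that of \cite[Figure~1]{GtC}, and those of Figure~\ref{fig:sets}. The system $\vdash_\Lambda^{tree}$ adds T1--T10 from Figure~\ref{fig:tree}, and $\Ind(\theta)$ for every $\theta(x)\in\Lambda$ with no free variable other than $x$. It is sound on finite trees.

For the four operators of Section~\ref{sec:prelim}, Inst is the usual induction axiom of the operator, restricted to first-order invariants, and Gen is its introduction rule. For \mso, \fotc\ and \folfp, our systems are thus subsystems of those of \cite{GtC}, up to writing free set variables for fresh unary predicates.

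When $\theta$ has free variables other than $x$, we call them \emph{parameters}, and $\Ind(\theta)$ stands for the universal closure. By contraposition, $\Ind(\theta)$ says:
\begin{equation}\label{eq:max}
\parbox{0.85\textwidth}{if the set of nodes at which $\theta$ fails is non-empty, then it has an element with no descendant and no right sibling in the set.}
\end{equation}

Our second axiomatization depends on the formula to be proved. For a node $x$, let
\[
D_x=\{y\mid x<y\},\qquad T_x=\{y\mid\exists w(x\preceq w\wedge w\le y)\}.
\]
So $D_x$ is the forest of descendants of $x$, and $T_x$ consists of $x$, its right siblings, and their descendants. Figure~\ref{fig:basic} lists three instances of comprehension. By B1, the admissible sets form a Boolean algebra.

\begin{figure}[ht]
\hrule\smallskip
\begin{tabular}{@{}ll@{}}
B1. & $\forall X\forall Y\exists Z\forall y(Zy\leftrightarrow\neg(Xy\wedge Yy))$\\
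B2. & $\forall x\exists Z\forall y(Zy\leftrightarrow y=x)$\\
B3. & $\forall x\exists Z\forall y(Zy\leftrightarrow y\in T_x)$
\end{tabular}
\smallskip\hrule
\caption{Basic set existence axioms}\label{fig:basic}
\end{figure}

\begin{defi}[Goal induction formulas]
For an \mso-formula $\varphi$ and fresh variables $x,z,Y$, put
\[
v_\varphi(x)\;:=\;z\le x\to\rel{\varphi}{Y\cup D_x},\qquad\qquad
h_\varphi(x)\;:=\;z\preceq x\to\rel{\varphi}{Y\cup T_x}.
\]
Here $\rel{\varphi}{Y\cup D_x}$ is $\rel{\varphi}{X}[X/\,Yy\vee y\in D_x]$, and likewise for $T_x$. The parameters are $z$, $Y$ and the free variables of $\varphi$.
\end{defi}

Our main results are that $\vdash^{tree}_\Lambda$ is complete whenever $\Lambda$ is relativizing, and that T1--T10, B1--B3, $\Ind(v_\varphi)$ and $\Ind(h_\varphi)$ imply $\varphi$ whenever $\varphi$ is valid on finite trees. The next three sections prove both.

\section{Henkin Completeness}\label{sec:henkin}

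As in \cite{GtC}, the first step produces a possibly infinite frame. The construction is Henkin's \cite{Henkin}, and we only check that it stays within the fragment. A set $\Gamma$ is \emph{consistent} if $\vdash_\Lambda$ refutes no finite conjunction of its members.

\begin{thm}\label{thm:henkin}
Let $\Lambda$ be a fragment. Every consistent set of $\Lambda$-sentences is true in some predicative frame.
\end{thm}

\begin{proof}
Enumerate the $\Lambda$-formulas of the form $\forall v\,\theta$, with $v$ of either sort. For each in turn, add $\theta[v/w]\to\forall v\,\theta$, where $w$ is a variable of the same sort that occurs neither in this formula $\forall v\,\theta$ nor in any formula added earlier. This preserves consistency. Otherwise, some conjunction $\xi$ of earlier formulas provably implies both $\theta[v/w]$ and $\neg\forall v\,\theta$, and generalization on $w$ refutes $\xi$. Extend the result to a maximal consistent set $\Delta\subseteq\Lambda$.

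Let the domain be the set of first-order variables modulo the relation $(x=y)\in\Delta$, and interpret $\sigma$ according to the atoms in $\Delta$. Put $g(x)=[x]$ and $g(X)=\{[x]\mid Xx\in\Delta\}$. Call a set admissible if it is defined under $g$ by a first-order formula. The resulting frame $\frM$ is predicative, because first-order formulas are closed under substitution.

We show that $\frM,g\models\theta$ iff $\theta\in\Delta$, for all $\theta\in\Lambda$. The induction is on the number of set quantifiers and then on length. The first-order cases are as usual. If $\forall X\theta\in\Delta$, then by Inst $\theta[X/\chi]\in\Delta$ for every first-order $\chi$. These formulas have fewer set quantifiers, so they are true, and $\forall X\theta$ is true by \eqref{eq:subst}. If $\forall X\theta\notin\Delta$, then $\theta[X/Y]\notin\Delta$ for its witness $Y$, and $g(Y)$ refutes $\forall X\theta$.
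\end{proof}

We also need the standard way of recovering parameters in an induction scheme.

\begin{lem}\label{lem:params}
If a frame satisfies $\Ind(\theta)$ for all $\theta\in\Lambda$ without parameters, then it does so for all $\theta\in\Lambda$ whose parameters are first-order variables.
\end{lem}

\begin{proof}
Given $\theta(x,\bar p)$, let $\pi(\bar p)$ be the antecedent of its induction axiom, and put $\theta^*(x):=\forall\bar p\,(\pi(\bar p)\to\theta(x,\bar p))$. The antecedent of $\Ind(\theta^*)$ is logically valid, and its consequent is equivalent to $\Ind(\theta)$.
\end{proof}

\section{Operations on Frames}\label{sec:ops}

In this section the vocabulary may contain finitely many additional unary predicates, and frames may be empty. The \emph{restriction} $\frM\res U$ of a frame to an admissible set $U$ is the induced substructure on $U$, with admissible sets $\{V\cap U\mid V\in\adm\}$. For an assignment $g$, let $g\res U$ be obtained by intersecting the value of each set variable with $U$.

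\begin{lem}[Relativization lemma]\label{lem:rel}
If $U$ is admissible and contains the values under $g$ of the free first-order variables of $\varphi$, then $\frM,g[U/X]\models\varphi^X$ iff $\frM\res U,\,g\res U\models\varphi$.
\end{lem}

\begin{proof}
By induction on $\varphi$. For set quantifiers, note that as $V$ ranges over $\adm$, the set $V\cap U$ ranges over the admissible sets of $\frM\res U$.
\end{proof}

The \emph{$q$-type} of a frame is the set of \mso-sentences of quantifier depth at most $q$ that are true in it. Frames are two-sorted first-order structures, so the usual Ehrenfeucht--Fra\"iss\'e theorem applies. There are finitely many $q$-types, and two frames have the same $q$-type iff Duplicator wins the $q$-round game in which a move is an element or an admissible set.

The next lemma is a simple case of the Feferman--Vaught method \cite{FV}, and a variant of the \mso\ fusion theorem of \cite{GtC}. What matters here is that it needs only B1.

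\begin{lem}[Fusion lemma]\label{lem:fusion}
Let $\frM$ satisfy \textup{B1}. Consider disjoint admissible sets $C,S$ and arbitrary sets $A,L\subseteq C$ and $R\subseteq S$ such that, for all $c\in C$ and $s\in S$,
\begin{equation}\label{eq:cut}
c<s\iff c\in A,\qquad c\prec s\iff c\in L\text{ and }s\in R,\qquad s\not<c,\qquad s\not\prec c.
\end{equation}
Then the $q$-type of $\frM\res(C\cup S)$ depends only on the $q$-types of $(\frM\res C,A,L)$ and $(\frM\res S,R)$.
\end{lem}

\begin{proof}
Take two such configurations whose corresponding parts have equal $q$-types. Duplicator combines her two winning strategies. She answers an element in the game for the part that contains it. She splits an admissible set into its intersections with the two parts, answers each, and plays the union of the answers. By B1 all these sets are admissible. Atomic formulas within a part are preserved by the strategy for that part. Atomic formulas between the parts are preserved by \eqref{eq:cut}.
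\end{proof}

\section{Completeness on Finite Trees}\label{sec:main}

\subsection{Forests and Contexts}

Throughout this subsection, $\frM$ is a frame satisfying T1--T10 and B1--B3. Its \emph{root} $r$ is the least element given by T4. Two nodes are \emph{siblings} if they are $\prec$-comparable.

\begin{lem}\label{lem:geometry}\hfill
\begin{enumerate}
\item[(a)] Every node has at most one parent. Siblings have the same ancestors, are $<$-incomparable, and have no common descendant.
\item[(b)] If $D_a\neq\emptyset$, then $D_a=T_b$ for some child $b$ of $a$.
\item[(c)] $T_e$ is the disjoint union of $\{e\}$, $D_e$, and a set that is either empty or equal to $T_{e'}$ for some $e'$ with $e\prec e'$.
\end{enumerate}
\end{lem}

\begin{proof}
By T5, if $w$ is a parent of $u$, then the ancestors of $u$ are exactly the nodes $\le w$. With T10 and T5 this gives (a). By T3, $D_a$ consists of the children of $a$ and their descendants. By T9 and T10 there is a $\prec$-least child $b$, which gives (b). For (c), if $e$ has a right sibling, T8 gives an immediate one $e'$, and by T10 every right sibling of $e$ is $\succeq e'$. Disjointness follows from (a).
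\end{proof}

A set is \emph{simple} if it is a finite union of singletons and sets $T_a$. Simple sets are admissible, and they include the finite sets and the sets $D_a$.

A set $U$ is \emph{tree-like} if $r\in U$ and any two distinct nodes that have a common parent in the induced structure on $U$ are siblings in $\frM$. By T10, $M$ is tree-like. If $U$ is finite and tree-like, then $\frM\res U$ is a finite tree. Indeed, $\prec$ linearly orders the children in $U$ of each node. Conversely, siblings that lie in $U$ have the same ancestors, including $r$, and so have a common parent in $U$. Finally, all subsets of $U$ are admissible.

We shall argue in two \emph{directions}. Each comes with a partial order $\sqsubseteq$ and with sets $S_x,A_x,L_x,R_x$:
\[
\begin{array}{l|ccccc}
 & \sqsubseteq & S_x & A_x & L_x & R_x\\\hline
\text{vertical} & \le & D_x & \{c\mid c\le x\} & \emptyset & \emptyset\\
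\text{horizontal} & \preceq & T_x & \{c\mid c<x\} & \{c\mid c\prec x\} & \{s\mid x\preceq s\}
\end{array}
\]

\begin{lem}\label{lem:cut}
In either direction, \eqref{eq:cut} holds for all $c\notin S_x$ and $s\in S_x$, with $A_x,L_x,R_x$ in place of $A,L,R$. Moreover, if $x\sqsubseteq y$, then
\[
S_y\subseteq S_x,\qquad A_y\setminus S_x=A_x,\qquad L_y\setminus S_x=L_x,\qquad R_y=R_x\cap S_y .
\]
\end{lem}

\begin{proof}
We use T5 and Lemma~\ref{lem:geometry}(a). The set $S_x$ is closed under descendants and right siblings, so $s\not<c$ and $s\not\prec c$. The ancestors of $s$ outside $S_x$ are exactly the members of $A_x$. The node $s$ can have a left sibling outside $S_x$ only if the direction is horizontal and $x\preceq s$. In that case its left siblings outside $S_x$ are those of $x$. The displayed relations follow from the definitions in the same way.
\end{proof}

\begin{defi}[Contexts]
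Fix a direction. A \emph{context} for $x$ is a simple set $C$, disjoint from $S_x$, such that $C\cup S_x$ is tree-like.
\end{defi}

\begin{lem}\label{lem:persist}
If $C$ is a context for $x$ and $x\sqsubseteq y$, then $C$ is a context for $y$.
\end{lem}

\begin{proof}
We may assume $x\neq y$. Then $r\notin S_x$, so $r\in C$. Put $U=C\cup S_x$ and $U'=C\cup S_y$. We must show that $U'$ is tree-like. Note that nodes of $C$ have no ancestors in $S_x$.

In the horizontal direction, an ancestor of a node of $T_y$ lies in $T_y$ or in $A_y=A_x$, and $A_x$ is disjoint from $T_x$. So $U'$ contains every ancestor in $U$ of each of its nodes. Parents in $U'$ are therefore parents in $U$, and $U'$ is tree-like.

In the vertical direction, let $u\neq v$ have a common parent $w$ in $U'$.
\begin{itemize}
\item If $u,v\in C$, then $w$ is also their parent in $U$, so they are siblings.
\item Let $u,v\in D_y$. If $w\in D_y$, then $w$ is their parent in $\frM$. Otherwise they have no ancestors in $D_y$, and both are children of $y$. In both cases T10 applies.
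\item Suppose $u\in C$ and $v\in D_y$. Then $w\in C$, so $w$ is the greatest element of $C\cap A_x$. Let $v'$ be a child of $x$. Its ancestors in $U$ form the set $C\cap A_x$, so $w$ is the parent in $U$ of both $u$ and $v'$. Hence $u$ and $v'$ are siblings, which contradicts Lemma~\ref{lem:cut}.\qedhere
\end{itemize}
\end{proof}

\subsection{Main Proof of Completeness}

\begin{lem}\label{lem:main}
Let $\frM$ satisfy \textup{T1--T10} and \textup{B1--B3}, and let $\frM,g\not\models\varphi$. Suppose that induction holds for $v_\varphi$ and $h_\varphi$ whenever $z$ is a node, $Y$ is a simple set, and the free variables of $\varphi$ take their values under $g$. Then there is a finite $F\subseteq M$, containing the values of the free first-order variables of $\varphi$, such that $\frM\res F$ is a finite tree and $\frM\res F,\,g\res F\not\models\varphi$.
\end{lem}

\begin{proof}
Call an admissible set $U$ a \emph{counterexample} if it is tree-like and $\frM,g[U/X]\not\models\rel{\varphi}{X}$. By Lemma~\ref{lem:rel}, it suffices to find a finite counterexample.

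Expand $\frM$ by unary predicates for $\{r\}$, for the singletons of the values of the free first-order variables of $\varphi$, and for the values of its free set variables. By Lemma~\ref{lem:rel}, there is a single sentence in the expanded vocabulary that holds in $\frM\res U$ exactly when $U$ is a counterexample. Let $q$ be its quantifier depth.

Fix a direction. For a context $C$ for $x$ and an admissible $S\subseteq S_x$, let
\begin{align*}
\tp_x(C)&=\text{the $q$-type of }(\frM\res C,\;A_x\cap C,\;L_x\cap C),\\
\tp_x(S)&=\text{the $q$-type of }(\frM\res S,\;R_x\cap S).
\end{align*}
By Lemmas~\ref{lem:fusion} and~\ref{lem:cut}, there is a set of pairs of types, which we call \emph{accepting}, such that for all such $x$, $C$ and $S$,
\begin{equation}\label{eq:accept}
C\cup S\text{ is a counterexample}\iff(\tp_x(C),\tp_x(S))\text{ is accepting.}
\end{equation}
If $x\sqsubseteq y$, $C$ is a context for $x$, and $S\subseteq S_y$ is admissible, then Lemmas~\ref{lem:cut} and~\ref{lem:persist} give
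\begin{equation}\label{eq:stable}
\tp_y(C)=\tp_x(C),\qquad\tp_y(S)=\tp_x(S).
\end{equation}

Call $x$ \emph{bad}, in the given direction, if it has a context $C$ such that $C\cup S_x$ is a counterexample but $C\cup F$ is not a counterexample for any finite $F\subseteq S_x$. We then say that $C$ \emph{witnesses} that $x$ is bad. We do not assume that badness is definable.

\medskip\noindent\emph{Claim 1.} If $x$ is bad, then there are a bad node $a\sqsupseteq x$ and contexts $C_1,\dots,C_k$ for $a$ such that a node $y\sqsupseteq a$ is bad iff $\rel{\varphi}{C_i\cup S_y}$ is false for some $i$.

\smallskip\noindent\emph{Proof of claim.} For each node $y$, consider the two sets of types
\[
\Con(y)=\{\tp_y(C)\mid C\text{ a context for }y\},\qquad
\Fin(y)=\{\tp_y(F)\mid F\subseteq S_y\text{ finite}\}.
\]
By Lemma~\ref{lem:persist} and \eqref{eq:stable}, $\Con$ increases and $\Fin$ decreases along $\sqsubseteq$. There are finitely many types, so we can choose a bad $a\sqsupseteq x$ for which $|\Con(a)|-|\Fin(a)|$ is greatest. Then
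\begin{equation}\label{eq:constant}
\Con(y)=\Con(a)\quad\text{and}\quad\Fin(y)=\Fin(a)\qquad\text{for every bad }y\sqsupseteq a.
\end{equation}
Let $C_1,\dots,C_k$ be contexts for $a$ representing all those types $t\in\Con(a)$ for which no pair $(t,f)$ with $f\in\Fin(a)$ is accepting.

Let $y\sqsupseteq a$. Each $C_i$ is a context for $y$, so $C_i\cup S_y$ is tree-like. It is therefore a counterexample iff $\rel{\varphi}{C_i\cup S_y}$ is false.

Suppose that $C_i\cup S_y$ is a counterexample. Every finite $F\subseteq S_y$ is a subset of $S_a$, so $C_i\cup F$ is not a counterexample, by \eqref{eq:accept} and the choice of $C_i$. Hence $y$ is bad.

Conversely, let $C$ witness that $y$ is bad, and put $t=\tp_y(C)$. Then $t\in\Con(y)$, and no pair $(t,f)$ with $f\in\Fin(y)$ is accepting. By \eqref{eq:constant}, $t=\tp_a(C_i)$ for some $i$, and by \eqref{eq:stable}, $t=\tp_y(C_i)$. Since $C\cup S_y$ is a counterexample, so is $C_i\cup S_y$, by \eqref{eq:accept}.\hfill$\dashv$

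\medskip\noindent\emph{Claim 2.} If $x$ is bad, then some node $\sqsupseteq x$ is $\sqsubseteq$-maximal among the bad nodes.

\smallskip\noindent\emph{Proof of claim.} Take $a$ and $C_1,\dots,C_k$ from Claim~1, and let $B_i$ be the set of $y\sqsupseteq a$ for which $\rel{\varphi}{C_i\cup S_y}$ is false. We define bad nodes $a=a_0\sqsubseteq a_1\sqsubseteq\dots\sqsubseteq a_k$.

The set $\{y\in B_i\mid y\sqsupseteq a_{i-1}\}$ is exactly the set of nodes at which $v_\varphi$, or $h_\varphi$ in the horizontal direction, fails for $z=a_{i-1}$ and $Y=C_i$. If it is empty, put $a_i=a_{i-1}$. Otherwise, by the hypothesis and \eqref{eq:max}, it has a $\sqsubseteq$-maximal element, which we take as $a_i$. In both cases $a_i$ is bad and no member of $B_i$ is $\sqsupset a_i$. So no member of any $B_i$ is $\sqsupset a_k$, and $a_k$ is as required.\hfill$\dashv$

\medskip
Now suppose that there is no finite counterexample. The set $M=\{r\}\cup D_r$ is a counterexample, so $r$ is vertically bad. By Claim~2 there is a $\le$-maximal vertically bad node $a$. The set $D_a$ is not empty, since a node with finite $S_x$ cannot be bad. By Lemma~\ref{lem:geometry}(b), $D_a=T_b$ for a child $b$ of $a$. A witness that $a$ is vertically bad is then also a witness that $b$ is horizontally bad. By Claim~2 again, there is a $\preceq$-maximal horizontally bad node $e\succeq b$. Let $C$ witness this, and write
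\[
T_e=\{e\}\cup D_e\cup E
\]
as in Lemma~\ref{lem:geometry}(c).

The set $C\cup\{e\}\cup E$ is a vertical context for $e$, and its union with $D_e$ is the counterexample $C\cup T_e$. Since $a<e$, the node $e$ is not vertically bad. So there is a finite $F_1\subseteq D_e$ such that $C\cup\{e\}\cup F_1\cup E$ is a counterexample.

If $E$ is empty, put $F_2=\emptyset$. Otherwise $E=T_{e'}$ with $e\prec e'$. Then $C\cup\{e\}\cup F_1$ is a horizontal context for $e'$, and $e'$ is not horizontally bad. In both cases there is a finite $F_2\subseteq E$ such that $C\cup\{e\}\cup F_1\cup F_2$ is a counterexample. But $\{e\}\cup F_1\cup F_2$ is a finite subset of $T_e$, which contradicts the choice of $C$.
\end{proof}

\begin{thm}[Induction on the goal]\label{thm:goal}
An \mso-formula $\varphi$ is valid on finite trees iff it is derivable in two-sorted first-order logic from \textup{T1--T10}, \textup{B1--B3}, $\Ind(v_\varphi)$ and $\Ind(h_\varphi)$.
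\end{thm}

\begin{proof}
These sentences hold in all finite trees. Conversely, suppose $\varphi$ is not derivable. By G\"odel's completeness theorem, it fails under some assignment in a two-sorted model of the axioms. The language has no equality between sets, so we may identify sets with the same members and obtain a frame. By Lemma~\ref{lem:main}, $\varphi$ fails in a finite tree.
\end{proof}

\begin{thm}[Completeness for all relativizing fragments]\label{thm:fragments}
Let $\Lambda$ be a relativizing fragment. A $\Lambda$-sentence is valid on finite trees iff it is provable in $\vdash_\Lambda^{tree}$. In particular, this holds for \fodtc, \foatc\ and all other fragments of Proposition~\ref{prop:examples}.
\end{thm}

\begin{proof}
Soundness has been noted. Let $\varphi$ be an unprovable $\Lambda$-sentence. By Theorem~\ref{thm:henkin}, it is false in a predicative frame $\frM$ that satisfies T1--T10 and parameter-free induction for $\Lambda$. Being predicative, $\frM$ satisfies B1--B3.

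Let $\varphi'\in\Lambda$ be equivalent to $\rel{\varphi}{X}$ on predicative frames, with no free variable other than $X$. Every simple set is defined by a first-order formula $\chi(y)$ whose parameters are nodes. When $Y$ denotes this set, \eqref{eq:subst} shows that $v_\varphi$ and $h_\varphi$ are equivalent in $\frM$ to
\[
z\le x\to\varphi'[X/\,\chi(y)\vee y\in D_x]\qquad\text{and}\qquad z\preceq x\to\varphi'[X/\,\chi(y)\vee y\in T_x].
\]
These are $\Lambda$-formulas with first-order parameters, so induction holds for them by Lemma~\ref{lem:params}. By Lemma~\ref{lem:main}, $\varphi$ is false in a finite tree.
\end{proof}

\begin{rem}
By Gentzen's cut-elimination theorem, the derivation in Theorem~\ref{thm:goal} can be taken cut-free. All its formulas are then instances of subformulas of $\varphi$, of the two induction axioms, or of finitely many fixed axioms, including those for equality. In this sense \mso\ on finite trees has an analytic calculus.
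\end{rem}

\subsection{Induction of Bounded Complexity}

Theorem~\ref{thm:goal} also applies to classes of formulas that are not closed under negation. A \emph{$\Sigma_n$-formula} is a prenex formula without set variables whose prefix consists of $n$ alternating, possibly empty, blocks, the first existential. The class $\Pi_n$ is dual, and $\mathcal{B}\Sigma_n$ is the class of Boolean combinations of $\Sigma_n$-formulas. A \emph{$\Sigma^1_1$-formula} is a block of existential set quantifiers followed by a first-order formula. For any such class $\Gamma$, \emph{$\Gamma$-induction} is the set of all $\Ind(\theta)$ with $\theta\in\Gamma$, parameters being allowed.

\begin{cor}\label{cor:sigma}
For $n\ge1$, every $\Pi_{n+1}$-sentence valid on finite trees is a first-order consequence of \textup{T1--T10} and $\Sigma_n$-induction.
\end{cor}

\begin{proof}
Write the sentence as $\forall\bar z\,\varphi$ with $\varphi\in\Sigma_n$. Regard a model of the axioms as a standard frame. It suffices to verify the induction hypothesis of Lemma~\ref{lem:main} for $\varphi$.

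If a node $x$ has a parent $p$, then by T3, T10 and Lemma~\ref{lem:geometry}(a),
\[
y\in T_x\iff p<y\wedge\forall w(w\prec x\to\neg\,w\le y).
\]
If $x$ has no parent, it has no siblings, and $y\in T_x$ iff $x\le y$. The original definition of $T_x$ is $\Sigma_1$. So every simple set has both a $\Sigma_1$- and a $\Pi_1$-definition with parameters. For fixed $z$, the same holds for $T_x$ uniformly in $x\succeq z$, using the parent of $z$ as a parameter if there is one. The set $D_x$ has a quantifier-free definition.

Now move all guards in $v_\varphi$ and $h_\varphi$ behind the quantifier prefix of $\varphi$. For each membership guard, use the $\Sigma_1$- or the $\Pi_1$-definition according to its polarity, so that its quantifiers can be absorbed into the last block. This gives equivalent $\Sigma_n$-formulas with parameters.
\end{proof}

For the next corollary we use the classical fact that every \mso-formula is equivalent on finite trees to a $\Sigma^1_1$-formula (\cite{TW,Doner}; see \cite{Lib} for unranked trees).

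\begin{cor}
The whole \mso-theory of finite trees follows in two-sorted first-order logic from \textup{T1--T10}, \textup{B1--B3} and $\Sigma^1_1$-induction.
\end{cor}

\begin{proof}
Let $\frM$ be a frame satisfying these axioms. If $\varphi$ is $\Sigma^1_1$, then so are $v_\varphi$ and $h_\varphi$, up to logical equivalence. By Theorem~\ref{thm:goal}, every $\Sigma^1_1$-formula valid on finite trees is valid in $\frM$.

It remains to show that each formula is equivalent to one and the same $\Sigma^1_1$-formula in $\frM$ and on finite trees. We use induction on formulas. Conjunction and both existential quantifiers are handled by prenexing. For negation, let $\exists\bar X'\alpha'$ be equivalent on finite trees to $\neg\exists\bar X\alpha$, where $\alpha,\alpha'$ are first-order and $\bar X,\bar X'$ are fresh and disjoint. The $\Sigma^1_1$-formulas $\exists\bar X\exists\bar X'(\alpha\vee\alpha')$ and $\neg(\alpha\wedge\alpha')$ are valid on finite trees, hence in $\frM$. So the equivalence holds in $\frM$ too.
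\end{proof}

\section{Limits of the Results: Linear Orders}\label{sec:lo}

Both negative results use labeled linear orders of type $\omega+\omega^*$, with $\prec$ empty. Such an order satisfies T1--T10. By \eqref{eq:max}, it satisfies $\Ind(\theta)$ provided that every non-empty set defined by $\neg\theta$ has a greatest element.

\subsection{Relativization Cannot Be Dropped}

\begin{thm}\label{thm:norel}
There is a fragment $\Lambda$ for which $\vdash_\Lambda^{tree}$ is incomplete on finite trees. The system stays incomplete if \textup{Inst} is allowed for all $\chi\in\Lambda$ and induction is allowed with parameters.
\end{thm}

\begin{proof}
For a formula $\alpha(x,y)$, let $\mathrm{lin}(\alpha)$ say that $\alpha$ defines a strict linear order of the whole domain in which every element other than a greatest one has an immediate successor. Let $\mathrm{suc}_\alpha$ define the successor relation of this order. For $Z$ not free in $\alpha$, put
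\[
E[\alpha]\;:=\;\exists Z\Bigl(\mathrm{lin}(\alpha)\to\forall x\forall y\bigl(\mathrm{suc}_\alpha(x,y)\to(Zx\leftrightarrow\neg Zy)\bigr)\Bigr).
\]
Let $\Lambda$ be the closure of \fo\ under the first-order operations and $\alpha\mapsto E[\alpha]$. This is a fragment, and the sentence $E[x<y]$ is valid on finite trees.

Let $\frM$ be the order $\omega+\omega^*$ with empty labels, in which the finite and the cofinite sets are admissible. By quantifier elimination for discrete orders, every set that is first-order definable with parameters is a finite union of intervals with endpoints in $M$. Such a set is finite or cofinite.

If $\mathrm{lin}(\alpha)$ holds in $\frM$, there are infinitely many disjoint successor pairs, so a witness $Z$ would be infinite and coinfinite. Hence $E[\alpha]$ is equivalent in $\frM$ to $\neg\mathrm{lin}(\alpha)$. By induction, every $\Lambda$-formula is equivalent in $\frM$ to a first-order formula. It therefore defines only finite or cofinite sets. These sets are admissible, and have a greatest element if non-empty. So all the axioms are valid in $\frM$, and the rules preserve validity in $\frM$. But $E[x<y]$ is false there.
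\end{proof}

The fragment in this proof is closed under substituting its own formulas for relation symbols, so that closure property is no substitute for relativization.

\subsection{The Level of Induction Is Optimal}

We use the strictness of the quantifier alternation hierarchy on words. It goes back to Brzozowski and Knast \cite{BK}. The following form combines the strictness of the Straubing--Th\'erien hierarchy with its logical characterization by Perrin and Pin \cite{PP}; both are proved in \cite{PZ}.

\begin{fact}\label{fact:strict}
For $n\ge2$, some $\Sigma_n$-sentence $\lambda$ in the vocabulary of $<$ and the letters $a,b$ is not equivalent to any $\mathcal{B}\Sigma_{n-1}$-sentence on non-empty finite words over $\{a,b\}$.
\end{fact}

Write $\sim_{j,k}$ for equivalence in the $j$-round Ehrenfeucht--Fra\"iss\'e game in which Spoiler, in each round, picks up to $k$ elements of either structure. We recall three standard properties of this relation on labeled linear orders, possibly with distinguished elements.
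\begin{enumerate}
\item[(i)] It has finitely many classes, each $\mathcal{B}\Sigma_j$-definable. It preserves all $\mathcal{B}\Sigma_j$-formulas whose quantifier blocks have length at most $k$.
\item[(ii)] It is preserved by ordered sums over a common index order.
\item[(iii)] Let $w$ be a finite word, and let $I,J$ be discrete orders with endpoints and at least $2^{jk}$ elements. The sums of copies of $w$ over $I$ and over $J$ are $\sim_{j,k}$-equivalent.
\end{enumerate}
For (ii), Duplicator plays in each summand separately. For (iii), she follows a strategy for the ordinary $jk$-round game on $I$ and $J$, and copies positions within $w$.

\begin{thm}\label{thm:sharp}
Suppose that $\sigma$ has at least two labels. For every $n\ge1$, some $\Sigma_{n+1}$-sentence valid on finite trees is not a consequence of \textup{T1--T10} and $\mathcal{B}\Sigma_n$-induction.
\end{thm}

\begin{proof}
Use two labels to encode the four letters $a,b,\#,\$$. We call $\#$ and $\$$ \emph{delimiters}.

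\smallskip\noindent\emph{The blocks.} We define a $\Sigma_n$-formula $s(x)$ and, for each $k\ge1$, three $\sim_{n-1,k}$-equivalent finite words $\mathsf A,\mathsf B,\mathsf C$, called \emph{blocks}. If $n=1$, let $s(x)$ say that $x$ carries a delimiter, and put $\mathsf A=\#$, $\mathsf B=\$$, $\mathsf C=a$.

If $n\ge2$, take $\lambda$ from Fact~\ref{fact:strict}. Let $s(x)$ say that $x$ carries a delimiter, there is a next delimiter $x'$, and the factor strictly between $x$ and $x'$ satisfies $\lambda$. This is $\Sigma_n$, since $n\ge2$. By (i), there are non-empty words $u\sim_{n-1,k}v$ over $\{a,b\}$ such that $u$ satisfies $\lambda$ and $v$ does not. Put
\[
\mathsf A=\#u\$v,\qquad\mathsf B=\#v\$u,\qquad\mathsf C=\#v\$v .
\]
These are $\sim_{n-1,k}$-equivalent by (ii). In both cases $s$ does not depend on $k$.

\smallskip\noindent\emph{The sentence.} Say that three positions \emph{alternate} if exactly one of the first two carries $\#$, and exactly one of the last two carries $\#$. Let $\psi$ say that:
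\begin{itemize}
\item $<$ is total, and at least three positions satisfy $s$;
\item the first three $s$-positions alternate;
\item among any four consecutive $s$-positions, if the first three alternate, so do the last three;
\item of the last two $s$-positions, both or neither carry $\#$.
\end{itemize}
Being the first, the last, or consecutive $s$-positions is a $\mathcal{B}\Sigma_n$ condition. So $\psi$ is equivalent to a $\Pi_{n+1}$-sentence. It has no finite tree as a model, because the alternation would propagate to the last $s$-positions. We show that $\neg\psi$ is the required sentence. By compactness it suffices to find, for each $k$, a model of $\psi$, T1--T10 and induction for all $\mathcal{B}\Sigma_n$-formulas with quantifier blocks of length at most $k$.

\smallskip\noindent\emph{The model.} Put $d=2^{nk}+1$, $\rho=(k+1)d$ and $N=2\rho+1$, and let
\[
W=(\mathsf A\,\mathsf C^N\,\mathsf B\,\mathsf C^N)^{\omega}\;(\mathsf A\,\mathsf C^N\,\mathsf A\,\mathsf C^N\,\mathsf B\,\mathsf C^N\,\mathsf B\,\mathsf C^N)^{\omega^*}.
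\]
In $W$, the formula $s$ holds exactly at the $\#$ of each $\mathsf A$ and the $\$$ of each $\mathsf B$. All triples of consecutive $s$-positions in the left half alternate, and none in the right half do. No tuple of consecutive $s$-positions meets both halves. So $W\models\psi$.

\smallskip\noindent\emph{Claim.} For every position $x$ far enough into the left half, there is $x'$ in the right half with $(W,x)\sim_{n,k}(W,x')$.

\smallskip\noindent\emph{Proof of claim.} View $W$ as a sequence of blocks. Any run of at most $N$ consecutive blocks is a factor of $\mathsf C^N\mathsf A\mathsf C^N$ or of $\mathsf C^N\mathsf B\mathsf C^N$. Hence it recurs within every $5(N+1)$ consecutive blocks of either half. Let $x$ lie in block $i$. Choose a block $i'$ in the right half, far from the right end, such that the runs of radius $\rho$ around $i$ and $i'$ are the same. Let $x'$ have the same offset in $i'$ as $x$ has in $i$.

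Suppose Spoiler first picks up to $k$ positions in $(W,x)$; the other case is symmetric. Mark their blocks, block $i$, and two virtual blocks just outside the two ends of $W$. Divide the marked blocks into maximal \emph{clusters} in which successive marked blocks have distance less than $d$. As $i$ is far from the ends, it is in neither end cluster, and every cluster spans at most $\rho$ blocks.

Duplicator leaves the two end clusters in place and translates the cluster of $i$ so that $i$ goes to $i'$. She copies the run spanned by each other cluster to an identical run, preserving the order of the clusters and keeping them at distance at least $d$. There are at most $k$ such clusters, so there is room for this when $i$ and $i'$ are far enough from the ends. Within blocks she copies offsets.

The two resulting structures are concatenations of corresponding pieces: identical marked blocks, and the gaps between them. Corresponding gaps consist of the same finite number of blocks, or both consist of at least $2^{nk}$ blocks. All blocks are $\sim_{n-1,k}$-equivalent to $\mathsf C$, so corresponding gaps are $\sim_{n-1,k}$-equivalent by (ii) and (iii). By (ii), Duplicator wins the remaining $n-1$ rounds.\hfill$\dashv$

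\smallskip
Finally, let $G\neq\emptyset$ be defined by a $\mathcal{B}\Sigma_n$-formula with quantifier blocks of length at most $k$ and parameters $\bar p$. Suppose $G$ has no greatest element. Then $G$ is an infinite subset of the left half. Write $W=W_0W'W_1$, where $W_0$ and $W_1$ are finite powers of the two periods that together contain $\bar p$. Then $W'$ is isomorphic to $W$. Apply the claim in $W'$ to some $x\in G$ far enough into the left half. By (ii), $(W,\bar p,x)\sim_{n,k}(W,\bar p,x')$ for some $x'$ in the right half. By (i), $x'\in G$, a contradiction.
\end{proof}

Van Gool and Steinberg \cite{vGS} showed that the first-order theory of finite words over at least two letters is not finitely axiomatizable. For trees, Corollary~\ref{cor:sigma} and Theorem~\ref{thm:sharp} give a stronger kind of obstruction.

\begin{cor}
With at least two labels, the first-order theory of finite trees has no axiomatization by sentences of bounded quantifier alternation.
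\end{cor}

\begin{proof}
If it were axiomatized by $\Pi_{n+1}$-sentences, with $n\ge1$, it would follow from T1--T10 and $\Sigma_n$-induction by Corollary~\ref{cor:sigma}. This contradicts Theorem~\ref{thm:sharp}.
\end{proof}

\section{Conclusion}

We have extended the completeness theorem of Gheerbrant and ten Cate from three logics to all relativizing fragments of \mso, and shown that it does not extend to all fragments. The proof needs no game or composition theorem specific to the fragment. It shows that two inductions on relativizations of the goal are always enough, and for first-order logic this gives the optimal level of induction.

Some questions remain. Our argument is model-theoretic, and we have not bounded the length of the resulting derivations. We have proved Theorem~\ref{thm:sharp} only for vocabularies with at least two labels. Finally, Lemma~\ref{lem:main} finds its finite counterexample as an induced substructure of the given frame. It would be interesting to know for which other classes of finite structures relativizations of the goal suffice as induction formulas.

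\end{document}
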